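\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Vsf}{\mathcal{V}^{\mathrm{sf}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\SF}{SF}
\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Um}{Um}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem*{thmAp}{Theorem A$'$}
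\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Trees of stably free modules]{Every countable graded tree is the tree of stably free modules over an integral group ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The non-zero stably free modules over an integral group ring form a graded tree. We show that every countable graded tree arises in this way. In particular, the number of non-free stably free $\Z G$-modules can be prescribed independently in each rank. For example, for every $k \ge 1$ there is a group $G$ with exactly one non-free stably free $\Z G$-module, and it has rank $k$. This sharpens Nicholson's theorem that such modules exist in every rank. The groups are countable but not finitely generated.
\end{abstract}

\maketitle

\section{Introduction}

Algebraic $K$-theory classifies projective modules only after free summands have been added. The information lost in this way is already visible in the trivial class. For a group $G$, let $\SF(\Z G)$ be the set of isomorphism classes of non-zero finitely generated stably free $\Z G$-modules. Joining $S$ to $S \oplus \Z G$ turns this set into a tree, in which the modules of rank $k$ lie at level $k-1$.

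Nicholson proved that this tree can branch at any level: for each $k \ge 2$, some group $G$ has a non-free stably free $\Z G$-module of rank $k$ \cite[Theorem A]{Ni21}. In this article we determine exactly which trees occur for countable groups.

A \emph{graded tree} is a set $\mathcal{T}$ with a map $\Sigma : \mathcal{T} \to \mathcal{T}$ and a surjective level function $\mathcal{T} \to \N = \{0,1,\dots\}$, such that $\Sigma$ raises levels by one and any two elements have a common iterate. If $G$ is countable, then $\SF(\Z G)$ is a countable graded tree. There is no other restriction.

\begin{thmx} \label{thm:trees}
Every countable graded tree is isomorphic to $\SF(\Z G)$ for some countable group $G$.
\end{thmx}

Applying this to a ray with leaves attached gives the following.

\begin{thmx} \label{thm:count}
Let $n_1,n_2,\ldots \in \N \cup \{\aleph_0\}$. There is a countable group $G$ which, for every $k \ge 1$, has exactly $n_k$ isomorphism classes of non-free stably free $\Z G$-modules $S$ of rank $k$. Each such $S$ satisfies $S \oplus \Z G \cong \Z G^{k+1}$ and has no direct summand $\Z G$.

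In particular, for every $k \ge 1$, there is a group $G$ with exactly one non-free stably free $\Z G$-module, and this module has rank $k$.
\end{thmx}

\subsection{Background on stably free modules}

For finite $G$, Swan showed that stably free $\Z G$-modules of rank at least two are free \cite{Sw60}, and that those of rank one need not be \cite{Sw62}. Over the trefoil group $T$, Berridge and Dunwoody found infinitely many stably free modules of rank one \cite{BD79}. Nicholson combined these with Bergman's coproduct theorem \cite{Be74a} to obtain infinitely many modules of rank $k$ over $\ast_{i=1}^k T$, and non-free modules of every rank over $\ast_{i=1}^\infty T$ \cite[Theorems A$'$ and C]{Ni21}. More recently, he used stably free modules over other rings to construct finite $2$-complexes which need any prescribed number of stabilisations to become homotopy equivalent \cite{Ni26}.

These results for infinite groups distinguish certain objects, and so exhibit part of a tree. To identify the whole of $\SF(\Z G)$ one must also show that there are no other modules, and this is the main difficulty here. We know of no earlier group for which the number of non-free stably free modules of some rank $k \ge 2$ was shown to be finite and non-zero.

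\subsection{Main result}

We can also prescribe direct sums and duals. A \emph{stable monoid} is a commutative monoid $M$ with an element $\one$, an automorphism $x \mapsto x^*$ of order at most two fixing $\one$, and a homomorphism $\rk : M \to \N$, subject to the following conditions: $\rk(\one)=1$, $\rk^{-1}(0)=\{0\}$, and every $x$ satisfies $x + t\one = (\rk(x)+t)\one$ for some $t$. The multiples of $\one$ are called \emph{free}. We call $M$ \emph{archimedean} if every element has a positive multiple which is free.

The monoid $\Vsf(\Z G) = \SF(\Z G) \cup \{0\}$ is a stable monoid, with $\one=\Z G$ and $S^*$ the dual of $S$. Here we use Kaplansky's theorem that $\Z G$ is stably finite \cite{Ka72}.

\begin{thmAp}
For every countable archimedean stable monoid $M$, there is a countable group $G$ such that $\Vsf(\Z G) \cong M$ as stable monoids.
\end{thmAp}

This is an analogue for group rings of the realisation theorems of Bergman and Bergman--Dicks for hereditary algebras \cite{Be74b,BD78}, on which it relies.

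The group is $G = \EL_6(R) \rtimes C_2$, where $\EL_6(R)$ is the elementary group over a simple non-unital ring $R$ with involution. The natural representation gives a quotient $\Z G/J$, and $R$ is built so that $\Vsf(\Z G/J) \cong M$. We then show that reduction modulo $J$ is bijective on stably free modules.

The reason is that $R$ contains roots of unity of prime order $\ell$ which commute with any given finite set once $\ell$ is large. They cut the group ring into pieces. Since $\sum 1/\ell$ diverges, a given element of $J$ is very small on each piece, in the sense that it factors through a small idempotent. An error lying in $J$ can therefore be corrected one piece at a time.

Several of the ideas are borrowed. Lemma \ref{lem:laurent} adapts Seshadri's lattice argument \cite{Se58}, and the removal of denominators in Section \ref{sec:proof} adapts Quillen's patching argument \cite{Qu76}. Proposition \ref{prop:simple} uses the standard method for intersecting an ideal of a group ring with an abelian subgroup \cite{Pa77}. The block diagonal embeddings and the comparison of small idempotents were suggested by the theory of simple $C^*$-algebras \cite{Ro91,Vi98}.

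\subsection{Finiteness conditions}

Our groups have torsion and are not finitely generated. Thus Theorem \ref{thm:trees} is the optimal form of \cite[Theorems A and C]{Ni21} for countable groups, but it does not retain the finiteness properties in \cite[Theorem A$'$]{Ni21}, and we prove no analogue for finite $2$-complexes. As there are uncountably many trees, $G$ cannot always be finitely presented.

\subsection*{Organisation of the paper}

Sections \ref{sec:monoids} and \ref{sec:algebras} contain preliminaries, including the deduction of Theorem \ref{thm:trees} from Theorem A$'$. We construct $G$ in Section \ref{sec:group}, study quotients of $\Z G$ in Section \ref{sec:quotients} and construct the small idempotents in Section \ref{sec:small}. Theorem A$'$ is proved in Section \ref{sec:proof}, and Section \ref{sec:problems} lists some open problems.

Modules are right modules, and projective modules are finitely generated except in the definition of a hereditary ring. We write $\V(S)$ for the monoid of projective $S$-modules, $\Vsf(S)$ for the submonoid of stably free ones, and $[e]$ for the class of an idempotent matrix $e$. In $\V(S)$, the relation $x \le y$ means that $x$ is a summand of $y$. An involution on $S$ acts on matrices by conjugate transposition, and hence acts on $\V(S)$.

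\section{Preliminaries on stable monoids} \label{sec:monoids}

The following shows that Theorem A$'$ implies Theorem \ref{thm:trees}.

\begin{lemma}
Let $\mathcal{T}$ be a graded tree. Then $\mathcal{T} \sqcup \{0\}$ can be made into an archimedean stable monoid in which each $x \in \mathcal{T}$ has level $\rk(x)-1$ and satisfies $x+\one = \Sigma x$.
\end{lemma}

\begin{proof}
Choose a vertex $\one$ of level $0$, and call its iterates the trunk. Totally order each fibre of $\Sigma$, putting the trunk vertex first if there is one. If $x \ne y$ have the same level, take the largest $k$ with $\Sigma^k x \ne \Sigma^k y$, and order $x,y$ as $\Sigma^k x, \Sigma^k y$ are ordered in their common fibre. This totally orders each level, with the trunk vertex first, and $\Sigma$ is weakly increasing. For $x,y \in \mathcal{T}$, define
\[ x+y = \max(\Sigma^{\rk(y)}x,\ \Sigma^{\rk(x)}y), \qquad x^*=x. \]
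This is associative because $\Sigma$ commutes with maxima, and $x + \one = \Sigma x$. Finally, $nx = \Sigma^{(n-1)\rk(x)}x$ lies on the trunk for large $n$.
\end{proof}

Call a stable monoid \emph{bounded} if all its elements of sufficiently large rank are free.

\begin{lemma} \label{lem:exhaust}
A countable archimedean stable monoid is the union of a chain $\N \one = M_0 \subseteq M_1 \subseteq \cdots$ of bounded stable submonoids.
\end{lemma}

\begin{proof}
Consider the submonoid generated by a finite $*$-invariant set containing $\one$. Choose $t$ such that $x+t\one$ is free for each generator $x$. An element of large rank involves some generator many times, and so can be written as $t\one + x_1 + \cdots + x_s$ with the $x_i$ generators. Absorbing the $x_i$ one at a time shows that it is free.
\end{proof}

Let $V$ be a stable monoid. Its elements of rank divisible by $n$ form a stable monoid $V^{(n)}$, with distinguished element $n\one$. Let $V[q]$ be obtained from $V$ by adjoining an element $\theta=\theta^*$ subject to $q\theta=\one$. Its elements are uniquely of the form $x+a\theta$ with $x \in V$ and $0 \le a<q$. It is a stable monoid with distinguished element $\theta$, it is bounded if $V$ is, and $V[q]^{(nq)} = V^{(n)}$.

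\begin{lemma} \label{lem:monoid}
Let $V$ be a bounded stable monoid and let $n \ge 1$.
\begin{enumerate}[\normalfont (i)]
\item For all large $q$, the map $x \mapsto x + 2\rk_V(x)\theta$ is an isomorphism $V^{(n)} \to V[q]^{(n(q+2))}$.
\item Let $V^{(n)} \subseteq M'$ be an inclusion of bounded stable monoids. Then the pushout $V'$ of $V$ and $M'$ over $V^{(n)}$ is a bounded stable monoid, with distinguished element $\one \in V$, and $(V')^{(n)} = M'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $b \ge 1$ such that all elements of rank at least $b$ are free, both in $V$ and, for (ii), in $M'$.

(i) Let $q \ge 2b$, and consider the elements of $V[q]$ of rank $rn(q+2)$. If $2rn<q$, they are uniquely of the form $x+2rn\theta$ with $\rk_V(x)=rn$. Otherwise $rn \ge b$. Then there is only one such element, and only one element of $V$ of rank $rn$.

(ii) The pushout is $V \times M'$ modulo the equivalence relation generated by $(x+y,m) \sim (x,y+m)$ for $y \in V^{(n)}$. It is a stable monoid with rank $\rk_V(x)+n\rk_{M'}(m)$. The relation preserves $\rk_V(x)$ modulo $n$, and so $(V')^{(n)}=M'$. If $\rk_{M'}(m) \ge b$, then $m$ is free, and so $x+m$ is the image of a free element of $V$. If $\rk_V(x) \ge nb$, then $x$ is free and contains $b$ copies of $n\one$, which make $m$ free. Hence $V'$ is bounded.
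\end{proof}

\section{Preliminaries on hereditary algebras} \label{sec:algebras}

Hereditary will mean right hereditary. We use the following results.

\begin{thm}[Bergman {\cite[\S 2]{Be74a}}] \label{thm:bergman}
Let $S_1$, $S_2$ be hereditary rings with a common semisimple Artinian subring $C$. Then $S_1 \ast_C S_2$ is hereditary and contains $S_1$ and $S_2$, and $\V(S_1 \ast_C S_2)$ is the pushout of $\V(S_1)$ and $\V(S_2)$ over $\V(C)$.
\end{thm}

\begin{thm}[Bergman--Dicks {\cite[Theorem 5.3]{BD78}}] \label{thm:BD}
A ring obtained from a hereditary ring by universally inverting a set of matrices is hereditary.
\end{thm}

\begin{thm}[Cohn {\cite[\S 7.5]{Co06}}] \label{thm:cohn}
If $L$ is a semifir, then universally inverting all full matrices over $L$ gives a division ring containing $L$.
\end{thm}

\begin{lemma} \label{lem:laurent}
If $S$ is hereditary, then $\V(S) \to \V(S((t)))$ is an isomorphism.
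\end{lemma}

\begin{proof}
Let $P,Q$ be projective $S$-modules, and let $f : P[[t]] \to Q[[t]]$ be an $S[[t]]$-linear map with image $L$. The reduction of $f$ modulo $t$ has projective image, so $P=P' \oplus K$ where $K$ is the kernel of this reduction. The preimage of $tQ[[t]]$ is $tP'[[t]] \oplus K[[t]]$. Hence $f \circ (1 \oplus t^{-1})$ maps $P[[t]]$ onto $t^{-1}L \cap Q[[t]]$. By iteration, for each $c$ there is an automorphism $\alpha$ of $P((t))$ with
\[ f\alpha(P[[t]]) = t^{-c}L \cap Q[[t]]. \]

An isomorphism $P((t)) \to Q((t))$ can be scaled to give such an $f$, with $L \supseteq t^cQ[[t]]$ for some $c$. Then $f\alpha$ is an isomorphism $P[[t]] \to Q[[t]]$, and so $P \cong Q$. This proves injectivity.

Now let $e$ be an idempotent endomorphism of $Q((t))$, and choose $c$ such that $f=t^ce$ preserves $Q[[t]]$. Then $g=f\alpha$ maps $Q[[t]]$ onto $L' = \operatorname{im}(e) \cap Q[[t]]$, and $L' \cap tQ[[t]] = tL'$. Let $Q'$ be a complement in $Q$ to the kernel of $g$ modulo $t$. Then $g$ is injective on $Q'[[t]]$, and $g(Q'[[t]])+tL'=L'$. By Nakayama's lemma $L' \cong Q'[[t]]$, and so $\operatorname{im}(e) \cong Q'((t))$.
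\end{proof}

Let $F \subseteq \mathbb{C}$ be a field generated by roots of unity. Involutions on $F$-algebras will always extend complex conjugation. For a stable monoid $V$, a \emph{$V$-model over $F$} is a countable hereditary $F$-algebra $S$ with involution, together with a $*$-preserving homomorphism $\mu : \V(S) \to V$ such that $\mu(S)=\one$ and $\mu^{-1}(0)=\{0\}$. An \emph{extension} of $S$ is a $V$-model over $F$ which contains $S$, compatibly with $*$ and $\mu$.

\begin{prop} \label{prop:models}
Let $S$ be a $V$-model over $F$.
\begin{enumerate}[\normalfont (i)]
\item If $\mu(P)=\mu(Q)$, then $P$ and $Q$ become isomorphic over some extension.
\item Each $x \in V$ equals $\mu(P)$ for a stably free module $P$ over some extension.
\item Each element of $K_1(S)$ vanishes in some extension.
\item There is a $*$-embedding of $S$ in a countable division $F$-algebra with involution.
\item Let $F' \subseteq F$, and let $F \subseteq M_q(F')$ be a unital $*$-embedding of $F'$-algebras. Then $S \ast_F M_q(F') = M_q(S')$ for a $V[q]$-model $S'$ over $F'$, and $\V(S) \to \V(S')$ covers $V \to V[q]$.
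\end{enumerate}
\end{prop}

\begin{proof}
We first recall a construction from \cite{Be74b}. Let $X$ be a projective module with $S$ as a summand, and let $C \subseteq C'$ be countable semisimple Artinian $F$-algebras with $C \subseteq \End(X)$. The projection onto $S$ is a full idempotent of $\End(X) \ast_C C'$. Let $S'$ be the corresponding corner ring. The coproduct is then $\End(X \otimes_S S')$, and $S'$ is the universal $F$-algebra over $S$ for which the action of $C$ on $X \otimes_S S'$ is extended to $C'$. By Theorem \ref{thm:bergman}, $S'$ is hereditary and contains $S$, and $\V(S')$ is the pushout of $\V(S)$ and $\V(C')$ over $\V(C)$.

Repeat this with $X^* \otimes_S S'$ and the conjugate opposite algebras of $C \subseteq C'$. The resulting algebra is universal for the two extended actions together, and so the involution of $S$ extends to an involution which interchanges them. Thus a homomorphism $\V(C') \to V$, which kills no non-zero element and agrees with $\mu$ on $\V(C)$, determines an extension of $S$. We call this \emph{amalgamation}.

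(i) We may assume that $P,Q \ne 0$. Amalgamate with $X=S \oplus P \oplus Q$, $C=F \times F \times F$ and $C'=F \times M_2(F)$.

(ii) We may assume that $x \ne 0$. Write $x+t\one=n\one$ with $t \ge 1$. Amalgamate with $X=S^n$, $C=F$ and $C'=F \times F$, sending the two generators of $\V(C')$ to $x$ and $t\one$. Then use (i) to make the second summand free.

(iii) Let $u \in \GL_n(S)$. Form $S \ast_F F[t]$ with $t^*=t$, and universally invert $p(t)$, $p(ut)$ and $p(tu^*)$ for all non-zero polynomials $p$ over $F$. The result $S_1$ is a countable algebra with involution, and it is hereditary by Theorems \ref{thm:bergman} and \ref{thm:BD}. All of these matrices are invertible over $S((t))$, and so there is a $*$-homomorphism $S_1 \to S((t))$.

Let $I$ be the sum of the idempotent ideals contained in its kernel, so that $I=I^2=I^*$, and let $S_2=S_1/I$. A right ideal $K/I$ of $S_2$ equals $K/KI = K \otimes_{S_1} S_2$, so $S_2$ is hereditary. By Lemma \ref{lem:laurent}, we can extend $\mu$ to $\V(S_2)$ through $\V(S((t)))$. If an idempotent matrix over $S_2$ vanishes in $S((t))$, then its entries generate an idempotent ideal. The preimage of this ideal in $S_1$ is also idempotent, and so equals $I$. Hence $\mu^{-1}(0)=\{0\}$, and $S_2$ is an extension of $S$.

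Each of $ut$ and $tI_n$ generates a copy of $F(x)$ in $M_n(S_2)$. Let $D$ be the Ore division ring of fractions of $F[\langle x,y \mid yxy^{-1}=x^2\rangle]$, in which $x$ is a commutator. Amalgamate twice, with $C=F(x)$ and $C'=D$. Then $ut$ and $tI_n$ become commutators, and so $u$ vanishes in $K_1$.

(iv) Regard $S$ as an $\N$-model using $\rk \circ \mu$. Applying (i) countably many times embeds $S$ in a union $L$ of $\N$-models over which every projective module is free of unique rank. Suppose $xy=0$ for a row $x$ and a column $y$ over $L$. Over some hereditary subring, $\ker(x)$ is a direct summand containing $y$. This summand and its complement become free over $L$, so a change of basis trivialises the relation. Thus $L$ is a semifir. Theorem \ref{thm:cohn} now applies, and the involution extends because it preserves full matrices.

(v) Take $S'$ to be the centraliser of the matrix units, and apply Theorem \ref{thm:bergman}.
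\end{proof}

\section{Construction of the group} \label{sec:group}

From now on, fix a countable archimedean stable monoid $M$, and write $M=\bigcup M_i$ as in Lemma \ref{lem:exhaust}. Let $\zeta_n=e^{2\pi i/n}$, let $\Phi_n$ be the $n$th cyclotomic polynomial and let $\K=\Q(\zeta_3)$.

\subsection{The ring}

\begin{lemma} \label{lem:gadget}
For each prime $\ell \ge 7$, there exist $q_\ell$ divisible by $6$ and elements $c_\ell,s_\ell,h_\ell \in \GL_{q_\ell}(\K)$ of finite order such that:
\begin{enumerate}[\normalfont (i)]
\item $c_\ell$ is unitary and $\Phi_\ell(c_\ell)=0$;
\item $s_\ell c_\ell s_\ell^{-1}=c_\ell^{\gamma}$ for a primitive root $\gamma$ modulo $\ell$;
\item $h_\ell^2=1$, and $(c_\ell h_\ell c_\ell h_\ell)^{6\ell}$ is a scalar matrix of order $6$.
\end{enumerate}
\end{lemma}

\begin{proof}
Sourour's theorem \cite{So86} says that a non-scalar invertible matrix over a field is a product of two matrices with any prescribed eigenvalues in that field, provided the product of all these eigenvalues is its determinant. Apply this over $L=\Q(\zeta_{36},\zeta_\ell)$ to $b=\zeta_{36}\diag(1,1,1,1,1,\zeta_6^{-1})$, which has $\det(b)=1$ and $b^6=\zeta_6I$. We get $b=c'c''$, where $c'$ has the distinct eigenvalues $\zeta_\ell,\dots,\zeta_\ell^6$ and $c''$ has their inverses.

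On $L^6 \oplus L^6$, let $c=c' \oplus c''$ and let $h$ swap the summands. Then $\Phi_\ell(c)=0$ and $(chch)^{6\ell}=\zeta_6^\ell I$. Now regard $L^{12}$ as a $\K$-vector space. The action of $c$ makes it a vector space over $\K[x]/(\Phi_\ell) \cong \K(\zeta_\ell)$. Choose a basis for this structure, and let $s$ act on coordinates by a generator of the Galois group over $\K$.

Finally, $c$ preserves a positive definite Hermitian form over $\K$, which can be diagonalised with rational entries. By the four squares theorem, the sum of four copies of this form is standard. So we take four copies of $c$, $s$ and $h$.
\end{proof}

Partition the primes $\ell \ge 7$ into consecutive finite sets $T_1,T_2,\dots$ with $\sum_{\ell \in T_i} 1/\ell \ge i$. Let $U_i=\bigotimes_{\ell \in T_i} M_{q_\ell}(\K)$, which contains $c_\ell,s_\ell,h_\ell$ for each $\ell \in T_i$.

\begin{prop} \label{prop:ring}
There is a chain $R_0 \subset R_1 \subset \cdots$ of countable $\K$-algebras with involution, with distinct identity elements $1_i$, such that the following hold. Here $R=\bigcup R_i$, $\delta_i=1_{i+1}-1_i$ and $A_i=M_{12}(R_i)$.
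\begin{enumerate}[\normalfont (R1)]
\item $RaR=R$ for all non-zero $a \in R$.
\item For all $i$ and $k$, there are orthogonal idempotents $p_1,\dots,p_k \in R$ which commute with $R_i$ and satisfy $ap_s \ne 0$ for all $s$ and all non-zero $a \in R_i$.
\item There are unital $*$-subalgebras $B_i=M_{N_i}(\K) \subseteq R_i$ with $B_i \subseteq B_{i+1}$. Up to permutation of coordinates, this inclusion is $a \mapsto \diag(a,\dots,a,0)$, with multiplicity divisible by $6$.
\item $U_{i+1}$ is a unital $*$-subalgebra of $B_{i+1}$ which commutes with $B_i$. For $\ell \in T_{i+1}$, the element $c_\ell$ commutes with $R_i$.
\item $\varinjlim K_1(A_i)=0$, where the maps are $u \mapsto u+\delta_iI$.
\item $\varinjlim \Vsf(A_i) \cong M$, where the maps are $P \mapsto (P \otimes_{A_i} 1_iA_{i+1}) \oplus (\delta_iA_{i+1})^{\rk(P)}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $F_i=\K(\zeta_\ell : \ell \in T_j,\ j>i)$. We will construct bounded stable monoids $V_i$, $V_i$-models $S_i$ over $F_i$ and integers $N_i$ with $V_i^{(12N_i)} = M_i$, and we put $R_i=M_{N_i}(S_i)$. Begin with $V_0=\N$, $S_0=F_0$ and $N_0=1$.

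Given stage $i$, choose $q$ as in Lemma \ref{lem:monoid} (i) for $V_i$ and $n=12N_i$. Proposition \ref{prop:models} (v), with $F'=F_i$, gives $S_i \subseteq M_q(S')$ for a $V_i[q]$-model $S'$ over $F_i$. By Proposition \ref{prop:models} (iv) there is a $*$-embedding $\varphi$ of $S_i$ in a division algebra $\Delta$. Replace $S'$ by its extension $S' \ast_{F_i} \Delta$, and consider the non-unital $*$-embedding
\begin{equation} \label{eq:embed}
S_i \to M_{q+2}(S'), \qquad a \mapsto \diag(a,\varphi(a),0).
\end{equation}
Next write $U_{i+1}=M_{q'}(\K)$. Sending $\zeta_\ell \mapsto c_\ell$ for $\ell \in T_{i+1}$ gives a $*$-embedding $F_i \subseteq M_{q'}(F_{i+1})$. So Proposition \ref{prop:models} (v) gives $S' \subseteq M_{q'}(S'')$, where $S''$ is a $V_i[q][q']$-model over $F_{i+1}$.

Let $N_{i+1}=N_i(q+2)q'$. By the choice of $q$, we have $V_i[q][q']^{(12N_{i+1})} \cong M_i$. Let $V_{i+1}$ be the pushout of $V_i[q][q']$ and $M_{i+1}$ over $M_i$, as in Lemma \ref{lem:monoid} (ii). Then $S''$ is a $V_{i+1}$-model, and $S_{i+1}$ will be an extension of it, chosen below. The maps above give the inclusion $R_i \subset R_{i+1}$.

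Since $\varphi$ sends non-zero elements to units, each non-zero element of $R_i$ generates $R_{i+1}$ as an ideal. This gives (R1). The first two blocks in \eqref{eq:embed} give (R2) for $k=2$, and products of these idempotents over successive stages give the general case. We have $B_{i+1}=B_i \otimes M_{q+2}(\K) \otimes U_{i+1}$, in which $B_i$ is embedded by $a \mapsto a \otimes \diag(1,\dots,1,0) \otimes 1$. Moreover $c_\ell$ is central in $M_{N_i(q+2)}(S') \supseteq R_i$. This gives (R3) and (R4).

Stably free $A_i$-modules correspond to stably free $S_i$-modules of rank divisible by $12N_i$, and so $\mu$ gives a map $\Vsf(A_i) \to M_i$. The map in (R6) sends a class $x \in V_i^{(12N_i)}$ to $x+2\rk_{V_i}(x)\theta$, because each of the last two blocks in \eqref{eq:embed} contributes $\rk_{V_i}(x)\theta$. Hence these maps are compatible, and define a homomorphism $\varinjlim \Vsf(A_i) \to M$ of stable monoids.

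It remains to choose the extensions. Stage $i$ creates countably many tasks: to realise an element of $M_i$ by a stably free module, to identify two elements of $\Vsf(A_i)$ with the same image in $M_i$, and to kill an element of $K_1(A_i)$. By Proposition \ref{prop:models} (i)--(iii), any one task can be carried out in the choice of $S_{j+1}$ for any $j \ge i$. Use a diagonal enumeration to carry out all of them. This gives (R5) and (R6).
\end{proof}

\subsection{The group}

Adjoin an identity $1$ to $R$, and identify a unit $u$ of a corner ring $pRp$ with $u+1-p$. Let $\EL_n(R)$ be the group generated by the matrices $e_{st}(a)=1+aE_{st}$ for $s \ne t$ and $a \in R$. Let $C_2=\langle \tau \rangle$ act by $\tau(g)=(g^*)^{-1}$, and define
\[ G^0=\EL_6(R), \qquad G=G^0 \rtimes C_2, \qquad G_i=\EL_6(R_i) \rtimes C_2. \]
Then $G=\bigcup G_i$ is countable. We call $\{1,2,3\}$ and $\{4,5,6\}$ the two \emph{blocks}.

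We will use the following identity, in which $[g,h]=ghg^{-1}h^{-1}$:
\begin{equation} \label{eq:comm}
[1+x,1+y]=1+xy \qquad \text{whenever } x^2=y^2=yx=0.
\end{equation}

\begin{lemma} \label{lem:elem}
Let $n \ge 3$.
\begin{enumerate}[\normalfont (i)]
\item A diagonal $n \times n$ matrix whose entries are units of finite order in $B_i$ lies in $\EL_n(R)$.
\item If $p,p' \in R$ are orthogonal idempotents, then $1+M_n(pRp') \subseteq \EL_n(R)$.
\item If $a \ne 0$, then $e_{st}(a)$ normally generates $\EL_n(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The determinants of the entries are roots of unity in $\K$, and so they become $1$ in $B_{i+1}$ by (R3). Now use that $\SL_{nN}(\K)=\EL_n(M_N(\K))$.

(ii) For $a \in pRp'$, we have $1+aE_{ss}=[e_{st}(a),e_{ts}(p')]$ by \eqref{eq:comm}. These elements and the $e_{st}(a)$ generate the given group.

(iii) By \eqref{eq:comm}, the normal closure contains all elementary matrices with entry in $RaR=R$.
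\end{proof}

\section{Quotients of $\Z G$} \label{sec:quotients}

\subsection{The natural representation}

Define $\pi_i : \Z G_i \to \Z C_2 \times A_i$ by
\[ \pi_i(g)=\left(1,\begin{pmatrix} g&0\\0&\tau(g)\end{pmatrix}\right) \text{ for } g \in \EL_6(R_i), \qquad \pi_i(\tau)=\left(\tau,\begin{pmatrix}0&I\\ I&0\end{pmatrix}\right). \]
Let $J_i \subseteq \Z G_i$ be the ideal generated by all $(g-1)(g'-1)$, where $g$ and $g'$ lie in the copies of $\EL_3(R_i)$ on the first and second block respectively.

\begin{prop} \label{prop:kernel}
The map $\pi_i$ is surjective and has kernel $J_i$.
\end{prop}

\begin{proof}
Let $D$ be the quotient of $\Z[\EL_6(R_i)]$ by the same relations. The map $g \mapsto (1,g,\tau(g))$ induces a homomorphism $D \to \Z \times M_6(R_i) \times M_6(R_i)$. It suffices to show that this is bijective. Indeed, $\tau$ swaps the last two factors, so the result then follows by taking crossed products with $C_2$.

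Write $x_{st}(a)=e_{st}(a)-1 \in D$. The elements $g$ with $x_{st}(a)g=x_{st}(a)$ form a subgroup which is normalised by the centraliser of $e_{st}(a)$. Conjugating the relations by signed permutation matrices shows that it contains $e_{uv}(b)$ whenever $s,t,u,v$ are distinct. Taking commutators with $e_{su}(1)$ and $e_{vt}(1)$, it also contains $e_{sv}(b)$, $e_{ut}(b)$ and $e_{st}(b)$. Hence
\begin{equation} \label{eq:zero}
x_{st}(a)x_{uv}(b)=0 \qquad \text{whenever } t \ne u \text{ and } s \ne v.
\end{equation}
In particular, $x_{st}$ is additive. For distinct $s,t,u$, the relation $e_{st}(a)e_{tu}(b)=e_{su}(ab)e_{tu}(b)e_{st}(a)$ now gives
\[ x_{st}(a)x_{tu}(b)-x_{tu}(b)x_{st}(a)=x_{su}(ab). \]
Together with \eqref{eq:zero}, this shows that, for distinct $s,t,u,v$,
\[ x_{st}(a)x_{tv}(bc)=x_{st}(a)x_{tu}(b)x_{uv}(c)=x_{su}(ab)x_{uv}(c). \]
So $x_{st}(a)x_{tv}(b)$ depends only on $s$, $v$ and $ab$. Call it $y_{sv}(ab)$, and put $y'_{sv}=x_{sv}-y_{sv}$. Then $y'_{sv}(ab)=-x_{tv}(b)x_{st}(a)$ and $\tau(y_{sv}(a))=-y'_{vs}(a^*)$.

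Given $s \ne t$ and $u \ne v$, expand $y_{st}$ using one index outside $\{s,t,u,v\}$, and expand $y_{uv}$ and $y'_{uv}$ using another. By \eqref{eq:zero}, the products $y_{st}(a)y'_{uv}(b)$ and $y'_{uv}(b)y_{st}(a)$ vanish, and so does $y_{st}(a)y_{uv}(b)$ if $t \ne u$. For distinct $s,t,v,w$, we get
\[ y_{st}(a)y_{tv}(b)=x_{sw}(a)x_{wt}(1)x_{tv}(b)=y_{sv}(ab). \]
As before, it follows that $y_{st}(a)y_{ts}(b)$ depends only on $s$ and $ab$, and we call it $y_{ss}(ab)$. By expanding diagonal terms with an unused index, we see that $aE_{st} \mapsto y_{st}(a)$ is a non-unital ring homomorphism $M_6(R_i) \to D$.

Let $Y$ be its image. Then $Y\tau(Y)=\tau(Y)Y=0$. So $\Z+Y+\tau(Y)$ is a subring containing all $x_{st}(a)$, and therefore equals $D$. Since $y_{st}(a)$ maps to $(0,aE_{st},0)$, the homomorphism is bijective.
\end{proof}

Let $J=\bigcup J_i$ and $\Lambda=\Z G/J$. For a commutative ring $\OO$, let $J_\OO$ be the ideal of $\OO G$ generated by $J$.

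\begin{lemma} \label{lem:quotient}
The ring $\Lambda$ is torsion free, the map $K_1(\Z G) \to K_1(\Lambda)$ is surjective, and $\Vsf(\Lambda) \cong M$. The resulting map $\Vsf(\Z G) \to M$ is a homomorphism of stable monoids.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:kernel}, $\Lambda=\varinjlim (\Z C_2 \times A_i)$. The maps are $(x,a) \mapsto (x,a+x\delta_i)$, where $\tau$ is read as the swap matrix in the second coordinate. In particular $\Lambda$ is torsion free. Stably free $\Z C_2$-modules are free, and $K_1(\Z C_2)=\{\pm 1,\pm \tau\}$ (see \cite{Ba68}). So the next two claims follow from (R5) and (R6). Finally, the involution $g \mapsto g^{-1}$ of $\Z G_i$ induces the involution of $A_i$ up to conjugation by the swap matrix, and so duals are preserved.
\end{proof}

\subsection{Simple quotients}

For $r,t \ge 1$, let $\Um_{r,t}(S)$ be the set of $(r+t) \times t$ matrices over $S$ which have a left inverse. Their cokernels are the stably free modules of rank $r$. The following shows that, for our group, these modules are generators.

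\begin{prop} \label{prop:simple}
Let $\OO$ be a commutative ring. Then every simple quotient ring of $\OO G$ is a field. Consequently, if $v \in \Um_{r,t}(\OO G)$ and $yv=1$, then the entries of $1-vy$ generate $\OO G$ as a two-sided ideal.
\end{prop}

\begin{proof}
The second statement follows from the first, since $vy \ne 1$ over a field. Let $D=\OO G/I$ be simple. It suffices to show that $G^0$ maps trivially to $D$, so suppose that it does not.

Let $u_j=1-2\delta_j(E_{11}+E_{22}) \in \EL_6(\delta_jR\delta_j)$. This element commutes with $G_j$. It is non-trivial in $D$ by Lemma \ref{lem:elem} (iii), since $[u_j,e_{13}(\delta_j)]=e_{13}(-2\delta_j)$. If $0 \ne z \in D$, write $1=\sum a_szb_s$. For large $j$ we have $1-u_j=\sum a_sz(1-u_j)b_s$, and so $z(1-u_j) \ne 0$. Thus, for each $k$, there are arbitrarily large $j_1<\dots<j_k$ such that
\begin{equation} \label{eq:nonzero}
(1-u_{j_1})\cdots(1-u_{j_k}) \notin I.
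\end{equation}

Replace $\OO$ by its image in $D$, so that its non-zero elements are units of $D$. As $\OO G$ is not simple, $I$ contains some $x=x_0+x_1\tau$ with $x_0,x_1 \in \OO[\EL_6(R_j)]$ and $x_0 \ne 0$. For $u=e_{12}(\delta_j)$, the element $xu-\tau(u)x=x_0(u-\tau(u))$ is non-zero and lies in $\OO G^0$. After multiplying by a group element, we find in $I$ an element
\[ \alpha_0+\alpha_1g_1+\dots+\alpha_kg_k, \qquad \alpha_s \in \OO,\quad \alpha_0 \ne 0,\quad g_s=1+y_s \in \EL_6(R_i),\quad y_s \ne 0. \]
Choose $p_1,\dots,p_k \in R_{i'}$ as in (R2), where $i' \ge i$. Choose $j_s \ge i'$ as in \eqref{eq:nonzero}, and put $\varepsilon_s=\delta_{j_s}$.

To separate matrix addition from addition in $\OO G$, write $\langle a \rangle$ for the group element $1+a$. By Lemma \ref{lem:elem} (ii), the $\langle a \rangle$ with $a \in M_6(1_{i'}R(\varepsilon_1+\dots+\varepsilon_k))$ form an abelian subgroup $A \le G^0$. We have $g\langle a \rangle g^{-1}=\langle ga \rangle$ for $g \in \EL_6(R_i)$.

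Take any $a_s \in M_6(p_sR\varepsilon_s)$. The operation $x \mapsto x\langle a_s \rangle-\langle g_sa_s \rangle x$ preserves $I$. For $\beta \in \OO A$, it sends $\beta g$ to $\beta(\langle ga_s \rangle-\langle g_sa_s \rangle)g$, and so it removes the term involving $g_s$. Applying these operations for $s=1,\dots,k$ and cancelling units, we get
\[ \prod_{s=1}^k(1-\langle y_sa_s \rangle) \in I. \]

Let $L_s$ be the group generated by $1+M_6(p_sR\varepsilon_s)$ and $1+M_6(\varepsilon_sRp_s)$. These groups commute pairwise, and $\langle y_sa_s \rangle \in L_s$. The condition $\prod(1-w_s) \in I$ on $(w_s) \in \prod L_s$ defines a normal subgroup in each variable separately. Hence it holds whenever each $w_s$ lies in the normal closure in $L_s$ of the elements $\langle y_sa_s \rangle$.

For $m \ne n$, let $b \in M_6(\varepsilon_sRp_s)$ be supported in row $m$ and let $a_s$ be supported in column $n$. By \eqref{eq:comm}, the normal closure contains the elementary matrix $\langle by_sa_s \rangle$. Since $y_sp_s \ne 0$, the $(m,n)$ entries which arise span $\varepsilon_sR\varepsilon_s$ by (R1). So the normal closure contains $\EL_6(\varepsilon_sR\varepsilon_s)$, and we may take $w_s=u_{j_s}$. This contradicts \eqref{eq:nonzero}.
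\end{proof}

\section{Small idempotents} \label{sec:small}

This section establishes the key property of the ideal $J$. By \emph{matrix units} we mean elements $\rho_{ab}$ such that $\rho_{ab}\rho_{cd}$ equals $\rho_{ad}$ if $b=c$ and is zero otherwise. We do not require that $\sum\rho_{aa}=1$.

\begin{prop} \label{prop:key}
Let $\OO$ be a torsion free commutative ring, let $X \subseteq \OO G$ be finite and let $j$ be a matrix over $J_\OO$. Let $m,K \ge 1$ and $p \in \{2,3\}$. Then there is an integer $N$, each of whose prime factors equals $p$ or exceeds $K$, such that the following holds. There are finitely many orthogonal idempotents $e_\sigma \in \Z[1/N]G$ with sum $1$, and matrix units $\rho_{ab} \in J_{\Z[1/N]}$ for $1 \le a,b \le 2m$, such that:
\begin{enumerate}[\normalfont (i)]
\item each $e_\sigma$ commutes with each $\rho_{ab}$, and all of them commute with $X$;
\item $je_\sigma=a_\sigma\rho_{11}b_\sigma$ for some column $a_\sigma$ and row $b_\sigma$ over $\OO[1/N]G$;
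\item one of the idempotents, denoted by $e_\varnothing$, satisfies $x(1-e_\varnothing) \in J_{\OO[1/N]}$ for all $x \in X$ which map to zero in $\OO C_2$.
\end{enumerate}
\end{prop}

For a group element $g$ of prime order $l$, write $\wh g=\frac1l(1+g+\dots+g^{l-1})$. If $\langle g,d \rangle \cong C_l \times C_l$, then evaluating characters gives a decomposition into orthogonal idempotents:
\begin{equation} \label{eq:split}
1-\wh d=\sum_{a \in \F_l}(1-\wh d)\,\wh{gd^a}.
\end{equation}

\begin{proof}
\emph{Step 1: the matrix units.} Choose $i$ with $X \subseteq \OO G_i$, and put $\delta=\delta_i$. Choose $n_0$ with $p^{n_0} \ge 4m$. By (R3), there is $i_1>i$ such that $\delta$ is a diagonal projection in $B_{i_1}$ of rank divisible by $p^{n_0}$. So $\delta B_{i_1}\delta$ contains $M_p(\K)^{\otimes n_0}$ as a unital $*$-subalgebra. In the $s$th tensor factor, take $u_s=\diag(1,\zeta_p,\dots,\zeta_p^{p-1})$ and let $v_s$ be the cyclic shift matrix.

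Using Lemma \ref{lem:elem} (i), regard $u_s$ and $v_s$ as elements of $G^0$ by placing them in the first diagonal position. Let $d_1,d_2 \in G^0$ have $\zeta_p\delta$ in the first and fourth diagonal position respectively. All of these matrices are unitary and supported on $\delta$, and so they commute with $G_i$. Put
\[ f=(1-\wh d_1)(1-\wh d_2) \in J_{\Z[1/p]}. \]
By \eqref{eq:split}, $f$ is the sum of the $p^{n_0}$ orthogonal idempotents $f\prod_s \wh{u_sd_1^{a_s}}$, and the group generated by the $v_s$ permutes these transitively. They are therefore the diagonal of a system of matrix units in $f\Z[1/p]\langle d_1,u_s,v_s : s \le n_0 \rangle$. Let $\rho$ be one of them. Grouping the indices in pairs gives matrix units $\rho_{ab}$ for $1 \le a,b \le 2m$, with $[\rho_{11}]=2[\rho]$.

\smallskip
\emph{Step 2: the idempotents $e_\sigma$.} We have $[d_1,e_{12}(\delta)]=e_{12}((\zeta_p-1)\delta)$. So, by Lemma \ref{lem:elem} (iii), $d_1$ normally generates the copy of $\EL_3(R)$ on the first block. The same holds for $d_2$ and the second block. These two subgroups commute, and so $(d_1-1)(d_2-1)$ generates $J$. This element is a multiple of $f$. Hence, for some $n \ge 1$, we can write
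\[ j=a(fI_n)b \]
with $a$ and $b$ matrices over $\OO[1/p]G$.

Put $n'=np^{n_0}$. Choose $i_2>i_1$ so large that $a,b$ are defined over $G_{i_2-1}$, all primes in $T=T_{i_2}$ exceed $K$, and $H=\sum_{\ell \in T}1/\ell$ satisfies $H^2 \ge 64n'$ and $e^{H/8} \ge n'$. Let $N=p\prod_{\ell \in T}\ell$ and $k=\Z[1/N]$. For $\ell \in T$, the scalar matrix $c_\ell I_6$ is unitary, and so it commutes with $G_{i_2-1}$ by (R4). Put $e_\ell=\wh{c_\ell I_6}$ and, for $\sigma \subseteq T$, define
\[ e_\sigma=\prod_{\ell \in \sigma}e_\ell\prod_{\ell \in T \setminus \sigma}(1-e_\ell). \]
Then (i) holds. Since $\Phi_\ell(c_\ell)=0$, we have $\pi_{i_2}(e_\varnothing)=(0,1)$, which gives (iii).

\smallskip
\emph{Step 3: the size of $fe_\sigma$.} For $\ell \in T$ and $\beta \in \{1,2\}$, consider the following diagonal matrices in $G^0$, with all unspecified diagonal entries equal to $1$:
\begin{itemize}
\item $c_{\beta,\ell}$ has $c_\ell$ in each position of block $\beta$;
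\item $h_{\beta,\ell}$ has $\delta h_\ell$ in the first position of block $\beta$;
\item $s_{2,\ell}$ has $s_\ell$ in each position of block $2$.
\end{itemize}
Let $L$ be the group they generate. By (R4), $L$ commutes with $d_1$, $d_2$ and all $u_s$, $v_s$. By Lemma \ref{lem:gadget} (iii), $d_\beta$ is a power of $(c_{\beta,\ell}h_{\beta,\ell}c_{\beta,\ell}h_{\beta,\ell})^{6\ell}$. In particular, $f$ is a central idempotent of $kL$. We claim that
\begin{equation} \label{eq:small}
n'[fe_\sigma] \le 2[f] \quad \text{in } \V(fkL).
\end{equation}

The following observation will be used twice. Let $D$ be a tensor product of finitely many $k$-algebras, each a finite product of matrix rings over $k$. Then $D$ is again a product of matrix rings. In each factor of this product, the normalised trace makes the diagonal idempotents into the events of a finite probability space. Events coming from different tensor factors are independent. If a diagonal idempotent $x$ has probability at most $1/n'$ in every factor, then $n'[x] \le [1]$ in $\V(D)$.

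Put $g_\ell=f(1-\wh c_{1,\ell})(1-\wh c_{2,\ell})$. Call $T' \subseteq T$ \emph{light} if $\sum_{\ell \in T'}1/\ell<H/8$, and define
\[ g_-=\sum_{T' \text{ light}}\ \prod_{\ell \in T'}g_\ell\prod_{\ell \in T \setminus T'}(f-g_\ell). \]

We first bound $g_-$. Fix $\beta$ and $\ell$, and write $c=c_{\beta,\ell}$, $h=h_{\beta,\ell}$ and $c'=hch$. Since $d_\beta \in \langle c,c' \rangle$, the element $1-\wh d_\beta$ lies in the augmentation ideal of $k\langle c,c' \rangle$. This is generated as a left ideal by $1-\wh c$ and $1-\wh{c'}$. Multiplying on the right by $f\wh c$ gives
\[ f\wh c=x\,f(1-\wh{c'})\,\wh c \qquad \text{for some } x \in k\langle c,c' \rangle. \]
As $c'$ is conjugate to $c$, it follows that $[f\wh c\,] \le [f(1-\wh c\,)]$ over $fk\langle c,h \rangle$. So there is a unital homomorphism $M_2(k) \times k \to fk\langle c,h \rangle$ sending $(E_{11},0)$ to $f\wh c$.

The images of these homomorphisms commute as $(\beta,\ell)$ varies, and so we can apply the observation to their tensor product. In every factor, the $g_\ell$ are represented by independent events of probability at least $1/4$. The random variable $\sum g_\ell/\ell$ has mean at least $H/4$ and variance at most $\sum \ell^{-2} \le 1$. By Chebyshev's inequality, $g_-$ has probability at most $64/H^2 \le 1/n'$. Hence
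\begin{equation} \label{eq:light}
n'[g_-] \le [f].
\end{equation}

We now bound $(f-g_-)e_\sigma$. By \eqref{eq:split}, $g_\ell$ is the sum of the $\ell-1$ orthogonal idempotents
\[ f(1-\wh c_{2,\ell})\,\wh{c_{1,\ell}c_{2,\ell}^{\,a}}, \qquad a \in \F_\ell^\times. \]
They are permuted transitively by $s_{2,\ell}$, and the one with $a=1$ is $g_\ell e_\ell$. So there is a unital homomorphism
\[ M_{\ell-1}(k) \times k \times k \to fk\langle c_{1,\ell},c_{2,\ell},s_{2,\ell} \rangle \]
which sends the identities of the three factors to $g_\ell$, $(f-g_\ell)e_\ell$ and $(f-g_\ell)(1-e_\ell)$, and sends $E_{11}$ to $g_\ell e_\ell$.

Again the images commute as $\ell$ varies. In a given factor of the tensor product, $g_\ell$ is represented by $1$ for $\ell$ in some subset $T'$, and by $0$ otherwise. If $T'$ is light, then $f-g_-$ has probability zero. If not, then the $e_\ell$ for $\ell \in T'$ are independent events of probability $1/(\ell-1)$, and so $e_\sigma$ has probability at most
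\[ \prod_{\ell \in T'}\Big(1-\frac1{\ell-1}\Big) \le e^{-H/8} \le \frac1{n'}. \]
Hence $n'[(f-g_-)e_\sigma] \le [f]$. Since $[fe_\sigma] \le [g_-]+[(f-g_-)e_\sigma]$, this and \eqref{eq:light} prove \eqref{eq:small}.

\smallskip
\emph{Step 4: conclusion.} The idempotent $\rho$ commutes with $L$, and so multiplication by $\rho$ is a non-unital ring homomorphism $fkL \to kG$. Apply it to \eqref{eq:small}. Since $e_\sigma$ commutes with the matrix units of Step 1, we get
\[ n[fe_\sigma]=n'[\rho e_\sigma] \le 2[\rho]=[\rho_{11}]. \]
Thus $fe_\sigma I_n=a'\rho_{11}b'$ for a column $a'$ and a row $b'$. Hence $je_\sigma=(aa')\rho_{11}(b'b)$, which proves (ii).
\end{proof}

\section{Proof of Theorem A$'$} \label{sec:proof}

\subsection{Cancellation}

For an ideal $I$, an \emph{$I$-transvection} is a matrix $1+\theta$, where $\theta$ has entries in $I$ and $\theta^2=0$.

\begin{lemma} \label{lem:local}
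Let $\OO$ be a torsion free commutative ring and let $\lambda \in \OO$. Let $v,v' \in \Um_{r,t}(\OO G)$ be congruent modulo $\lambda J_\OO$, and let $p \in \{2,3\}$ and $K \ge 1$. Then there is an integer $N$, each of whose prime factors equals $p$ or exceeds $K$, such that a product of $\lambda J_{\OO[1/N]}$-transvections takes $v$ to $v'$.
\end{lemma}

\begin{proof}
Choose left inverses $y,y'$ of $v,v'$. Write $v'-v=\lambda z$ with $z$ a matrix over $J_\OO$, and put $j=y'z$, so that $\lambda j=1-y'v$. Let $\pi=1-vy$ and $\pi'=1-v'y'$. By Proposition \ref{prop:simple}, there are rows $\alpha_s,\alpha_s'$ and columns $\beta_s,\beta_s'$ with
\[ \sum_{s=1}^m\alpha_s\pi\beta_s=\sum_{s=1}^m\alpha_s'\pi'\beta_s'=1. \]
Apply Proposition \ref{prop:key} to $j$ and $m$, with $X$ containing the entries of all these matrices. Put $\varepsilon=\rho_{11}+\dots+\rho_{mm}$.

List the orthogonal idempotents $\varepsilon e_\sigma$, followed by the $(1-\varepsilon)e_\sigma$. We will change $v$ to $v'$ on one of them at a time. Let $e$ be a term of the list, with index $\sigma$, and let $\eta$ be the sum of the earlier terms. Put
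\[ u=v'\eta+v(1-\eta), \qquad \psi=y'\eta+y(1-\eta), \qquad u'=u+\lambda ze. \]
Then $\psi u=1$, and $u'=u(1-e)+v'e$. It suffices to take $u$ to $u'$.

Define a column $\iota$ and a row $\kappa$ by
\begin{align*}
\iota&=\sum_{s=1}^m\pi\beta_s\rho_{m+s,1}, & \kappa&=\sum_{s=1}^m\rho_{1,m+s}\alpha_s\pi && \text{if } e=\varepsilon e_\sigma, \\
\iota&=\sum_{s=1}^m\pi'\beta_s'\rho_{s,1}, & \kappa&=\sum_{s=1}^m\rho_{1,s}\alpha_s'\pi' && \text{if } e=(1-\varepsilon)e_\sigma.
\end{align*}
In the first case $\eta\iota=0$ and $\kappa\eta=0$. In the second, $\eta\iota=\iota$ and $\kappa\eta=\kappa$. Since $y\pi$, $\pi v$, $y'\pi'$ and $\pi'v'$ all vanish, in both cases we have
\[ \kappa\iota=\rho_{11}, \qquad \psi\iota=0, \qquad \kappa u=0, \qquad e\iota=0, \qquad \kappa e=0. \]
Now put
\[ w=\lambda\iota b_\sigma e, \qquad \phi=ea_\sigma\kappa, \qquad \psi'=(1-e)\psi+ey'+\phi. \]
Then $\psi w=0$ and $\phi w=\lambda je=(1-y'v)e$. It follows that
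\[ \psi'(u+w)=(1-e)+y've+(1-y'v)e=1, \qquad \psi'u'=(1-e)+e=1. \]
Hence $w\psi$ and $(u'-u-w)\psi'$ have square zero, and their entries lie in $\lambda J_{\OO[1/N]}$. The matrix $1+w\psi$ takes $u$ to $u+w$, and $1+(u'-u-w)\psi'$ takes $u+w$ to $u'$.
\end{proof}

\begin{prop} \label{prop:cancel}
Let $k$ be a subring of $\Q$, and let $v,v' \in \Um_{r,t}(kG)$ be congruent modulo $J_k$. Then a product of $J_k$-transvections takes $v$ to $v'$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:local} with $\lambda=1$, $p=3$ and $K=2$. We get $v'=\prod_s(1+\theta_s)v$ over $k[1/N]G$, where $N$ is odd. Choose a power $D$ of $N$ such that each $D\theta_s$ has entries in $J_k$. For an indeterminate $x$, put
\[ v(x)=\prod_s(1+xD\theta_s)v \in \Um_{r,t}(k[x]G). \]
The polynomial $v(x)-v'$ has coefficients over $J_k$ and vanishes at $x=1/D$. So it equals $(1-Dx)z(x)$ for a polynomial $z(x)$. Solving recursively from the constant term shows that $z(x)$ also has coefficients over $J_k$.

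Apply Lemma \ref{lem:local} again, with $\OO=k[x]$, $\lambda=1-Dx$, $p=2$ and $K=N$. We get an integer $N'$ coprime to $D$, and transvections $1+(1-Dx)\theta_s'(x)$ whose product takes $v(x)$ to $v'$. Here the $\theta'_s(x)$ have coefficients over $J_{k[1/N']}$. Choose an integer $a$ such that $1-Da$ is divisible by a sufficiently high power of $N'$. Setting $x=a$ gives $J_k$-transvections taking $v(a)$ to $v'$. By definition, $v(a)$ is obtained from $v$ by $J_k$-transvections.
\end{proof}

\subsection{Lifting}

Let $o=\left(\begin{smallmatrix}0\\ I_t\end{smallmatrix}\right)$ be the standard $(r+t) \times t$ matrix.

\begin{prop} \label{prop:lift}
If $\bar v \in \Um_{r,t}(\Lambda)$ maps to $o$ over $\Z C_2$, then $\bar v$ lifts to $\Um_{r,t}(\Z G)$.
\end{prop}

\begin{proof}
Since $\Lambda=\varinjlim(\Z C_2 \times A_i)$, we can choose a left inverse $\bar y$ which maps to $o^T$ over $\Z C_2$. Lift $\bar v,\bar y$ to matrices $v_0,y_0$ over $\Z G$, and put $j=1-y_0v_0$. Apply Proposition \ref{prop:key} to $j$, with $m=1$ and with $X$ containing the entries of $v_0-o$ and $y_0$. Put
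\[ e=(1-\rho_{11})e_\varnothing, \qquad u=v_0e+o(1-e), \qquad \psi=y_0e+o^T(1-e). \]
Then $\psi u=1-je$. By Proposition \ref{prop:key} (iii), $u$ is congruent to $v_0$ modulo $J_{\Z[1/N]}$.

Let $\beta$ be the first standard basis column, so that $o^T\beta=0$. Put $w=\beta\rho_{11}b_\varnothing e$ and $\phi=ea_\varnothing\rho_{11}\beta^T$. Then $\psi w=0$, $\phi u=0$ and $\phi w=je$. Hence $(\psi+\phi)(u+w)=1$, and so $u+w \in \Um_{r,t}(\Z[1/N]G)$ lifts $\bar v$.

Do this first with $p=3$ and $K=2$, obtaining an odd integer $N'$, and then with $p=2$ and $K=N'$, obtaining $N''$. This gives lifts $v'$ over $\Z[1/N']G$ and $v''$ over $\Z[1/N'']G$, where $N'$ and $N''$ are coprime. Let $k=\Z[1/N'N'']$. By Proposition \ref{prop:cancel}, we have $v''=\prod_s(1+\theta_s)v'$ for some $J_k$-transvections $1+\theta_s$. Put
\[ \alpha(x)=\prod_s(1+x\theta_s), \qquad \gamma(x,y)=\alpha(x+y)\alpha(x)^{-1}. \]
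The matrices $\gamma(x,y)^{\pm 1}-1$ are polynomials divisible by $y$, with coefficients over $J_k$. Choose $c$ such that multiplication by $(N'N'')^c$ takes these coefficients to matrices over $J$.

Write $1=a+b$ with $(N'')^c \mid a$ and $(N')^c \mid b$. Then $\alpha(a)=\gamma(0,a)$ is invertible over $\Z[1/N']G$, and $\gamma(a,b)$ is invertible over $\Z[1/N'']G$. The matrix
\[ v=\alpha(a)v'=\gamma(a,b)^{-1}v'' \]
is therefore defined and left invertible over both rings. As $N'$ and $N''$ are coprime, it lies in $\Um_{r,t}(\Z G)$. It is congruent to $v_0$ modulo $J_k$, and so it lifts $\bar v$ because $\Lambda$ is torsion free.
\end{proof}

\begin{proof}[Proof of Theorem A$'$]
By Lemma \ref{lem:quotient}, it suffices to show that $\Vsf(\Z G) \to \Vsf(\Lambda)$ is bijective. This map preserves ranks, and on both sides only the zero module has rank zero. So fix a rank $r \ge 1$.

A stably free $\Lambda$-module of rank $r$ comes from a stably free module over some $\Z C_2 \times A_i$, whose first component is free. So it is the cokernel of a matrix $\bar v$ as in Proposition \ref{prop:lift}. This proves surjectivity.

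Now let $P,Q$ be stably free $\Z G$-modules of rank $r$ which become isomorphic over $\Lambda$. Write them as the cokernels of $v,v' \in \Um_{r,t}(\Z G)$. The reductions $\bar v,\bar v'$ are split injections with isomorphic cokernels, and so $\bar\alpha\bar v=\bar v'$ for some $\bar\alpha \in \GL_{r+t}(\Lambda)$.

The map $K_1(\Z G) \to K_1(\Lambda)$ is surjective, and elementary matrices lift. So, after adding the same identity block to $v$, $v'$ and $\bar\alpha$, we may assume that $\bar\alpha$ lifts to an invertible matrix $\alpha$ over $\Z G$. By Proposition \ref{prop:cancel}, $\alpha v$ and $v'$ differ by an invertible matrix. Hence $P \cong Q$.
\end{proof}

\section{Further directions} \label{sec:problems}

\begin{problem}
Which graded trees are isomorphic to $\SF(\Z G)$ with $G$ finitely generated, or finitely presented? Which occur as the tree of homotopy types of finite $2$-complexes with a given fundamental group?
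\end{problem}

\begin{remark*}
Section \ref{sec:small} uses finite subgroups which centralise a given finite subset of $G$ and normally generate $G^0$. These cannot exist if the finite subset generates $G$, and so a different argument is needed.
\end{remark*}

\begin{problem}
Does Theorem \ref{thm:count} hold for torsion free groups?
\end{problem}

\begin{problem}
Does Theorem A$'$ hold without the archimedean hypothesis?
\end{problem}

\begin{remark*}
The hypothesis is no restriction for trees. It is used in Lemma \ref{lem:exhaust}, and by Proposition \ref{prop:simple} every non-zero stably free module over our groups is a generator.
\end{remark*}

\begin{thebibliography}{Be74b}

\bibitem[Ba68]{Ba68} H. Bass, \emph{Algebraic $K$-theory}, Benjamin, 1968.

\bibitem[Be74a]{Be74a} G. M. Bergman, \emph{Modules over coproducts of rings}, Trans. Amer. Math. Soc. \textbf{200} (1974), 1--32.

\bibitem[Be74b]{Be74b} G. M. Bergman, \emph{Coproducts and some universal ring constructions}, Trans. Amer. Math. Soc. \textbf{200} (1974), 33--88.

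\bibitem[BD78]{BD78} G. M. Bergman and W. Dicks, \emph{Universal derivations and universal ring constructions}, Pacific J. Math. \textbf{79} (1978), 293--337.

\bibitem[BD79]{BD79} P. H. Berridge and M. J. Dunwoody, \emph{Non-free projective modules for torsion-free groups}, J. London Math. Soc. (2) \textbf{19} (1979), 433--436.

\bibitem[Co06]{Co06} P. M. Cohn, \emph{Free ideal rings and localization in general rings}, Cambridge University Press, 2006.

\bibitem[Ka72]{Ka72} I. Kaplansky, \emph{Fields and rings}, 2nd ed., University of Chicago Press, 1972.

\bibitem[Ni21]{Ni21} J. Nicholson, \emph{Stably free modules and the unstable classification of $2$-complexes}, arXiv:2108.02220.

\bibitem[Ni26]{Ni26} J. Nicholson, \emph{Stably free modules and stabilisation depth of $2$-complexes and $4$-manifolds}, arXiv:2612.17812.

\bibitem[Pa77]{Pa77} D. S. Passman, \emph{The algebraic structure of group rings}, Wiley, 1977.

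\bibitem[Qu76]{Qu76} D. Quillen, \emph{Projective modules over polynomial rings}, Invent. Math. \textbf{36} (1976), 167--171.

\bibitem[R{\o}91]{Ro91} M. R{\o}rdam, \emph{On the structure of simple $C^*$-algebras tensored with a UHF-algebra}, J. Funct. Anal. \textbf{100} (1991), 1--17.

\bibitem[Se58]{Se58} C. S. Seshadri, \emph{Triviality of vector bundles over the affine space $K^2$}, Proc. Nat. Acad. Sci. U.S.A. \textbf{44} (1958), 456--458.

\bibitem[So86]{So86} A. R. Sourour, \emph{A factorization theorem for matrices}, Linear and Multilinear Algebra \textbf{19} (1986), 141--147.

\bibitem[Sw60]{Sw60} R. G. Swan, \emph{Induced representations and projective modules}, Ann. of Math. (2) \textbf{71} (1960), 552--578.

\bibitem[Sw62]{Sw62} R. G. Swan, \emph{Projective modules over group rings and maximal orders}, Ann. of Math. (2) \textbf{76} (1962), 55--61.

\bibitem[Vi98]{Vi98} J. Villadsen, \emph{Simple $C^*$-algebras with perforation}, J. Funct. Anal. \textbf{154} (1998), 110--116.

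\end{thebibliography}

\end{document}
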